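\documentclass[a4paper,10pt]{article}
\title{The monadic theory of the real line in Solovay's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Obs}{\mathcal{O}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Bor}{\mathsf{Bor}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cc}{{}^\smallfrown}

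\begin{document}

\maketitle

\begin{abstract}
We prove that in Solovay's model the monadic theory of the real order, with
quantifiers over all sets of reals, is decidable and coincides with the Borel
monadic theory. This was previously known under the axiom of determinacy.
We also prove that the coincidence of the two theories has exactly the
consistency strength of an inaccessible cardinal.
\end{abstract}

\section{Introduction and basic definitions}

Whether the monadic second-order theory of $(\R,<)$ is decidable depends on the
range of the set quantifiers. Rabin \cite{Ra69} proved decidability for
$F_\sigma$ sets. For arbitrary sets the theory is undecidable, as Shelah
\cite{Sh75} showed under CH, and Gurevich and Shelah \cite{GS82} in ZFC. These
proofs use a well-ordering of the reals. We study what happens in the absence
of one.

\textsf{Basic Notation.} We work in $\mathrm{ZF}+\mathrm{DC}$ unless stated
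otherwise. Intervals and perfect sets are nonempty.
\begin{itemize}
\item A \emph{portion} of a perfect set $P$ is the closure of $P\cap J$, where
$J$ is a bounded open interval meeting $P$.
\item A set $A$ is \emph{dense} (\emph{meager}, \emph{comeager}) \emph{in} $P$
iff $A\cap P$ is so in the space $P$.
\item A point $x$ is a \emph{left limit} of $P$ iff it is in the closure of
$P\cap(-\infty,x)$. Right limits are defined symmetrically. All but countably
many points of a perfect set are limits from both sides.
\item An \emph{algebra} is a $\sigma$-algebra $\B\subseteq\Pow(\R)$ which
includes the family $\Bor$ of Borel sets and is closed under preimages by Borel
functions.
\item $\Th(\B)$ is the monadic theory of $(\R,<)$ with set quantifiers ranging
over $\B$. For $\B\subseteq\B'$, we write $\B\prec\B'$ iff every monadic formula
with parameters in $\B$ has the same truth value for the two ranges.
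\end{itemize}

\begin{definition}
A set $A\subseteq\R$ has the \emph{covering property} iff, for every family
$\HH$ of closed sets, either $A$ is covered by countably many members of $\HH$,
or $A$ has a $G_\delta$ subset which is not so covered. An algebra is
\emph{tame} iff all its members have the covering property.
\end{definition}

Solecki \cite{So94} proved that analytic sets have the covering property.
Di Prisco and Todorcevic \cite{DT98} studied it in Solovay's model.

Manthe \cite[Theorem 1.1]{Ma24} proved Shelah's conjecture that $\Th(\Bor)$ is
decidable. His argument uses the determinacy of certain Wadge-like games. It
gives the same theory for projective sets under PD and for all sets under AD
\cite[Corollaries 1.4 and 1.5]{Ma24}, and the strength of these hypotheses is
measured by Woodin cardinals. In \cite[Section 1.4]{Ma24} he raises the problem
of removing determinacy, in order to obtain the independence of the decidability
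of $\Th(\Pow(\R))$ from $\mathrm{ZF}+\mathrm{DC}$, and he conjectures that the
Baire property suffices. We remove determinacy, and we find the exact
consistency strength of the equality of the theories:
\begin{itemize}
\item[($\star$)] every tame algebra $\B$ satisfies $\Bor\prec\B$; in particular,
in Solovay's model $\Th(\Pow(\R))$ equals $\Th(\Bor)$ and is decidable;
\item[($\star\star$)] if $\Th(\B)=\Th(\Bor)$, then every set in $\B$ has the
perfect set property.
\end{itemize}
Hence $\mathrm{ZF}+\mathrm{DC}+{}$``$\Th(\Pow(\R))=\Th(\Bor)$'' is
equiconsistent with an inaccessible cardinal, and so is the corresponding
statement about projective sets in ZFC. Relative to an inaccessible, the
decidability of the full theory is independent of $\mathrm{ZF}+\mathrm{DC}$.
Our lower bound concerns the equality of the theories. We do not know whether
decidability alone needs an inaccessible.

The composition of types and the reduction to uniform intervals are methods of
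Shelah \cite{Sh75}. The idea of describing a uniform colouring by its comeager
colour and by nested Cantor sets is due to Manthe, and our patterns and
canonical words are variants of his coarse types and uniform sums. The main new
step is Lemma \ref{lifts}, which takes the place of his games. The only result
we use from \cite{Ma24} is the decidability of $\Th(\Bor)$.

In section \ref{sec:patterns} we introduce patterns and prove Lemma \ref{lifts};
in section \ref{sec:canonical} we build colourings with prescribed patterns;
section \ref{sec:types} gives the first part of ($\star$); section
\ref{sec:solovay} treats Solovay's model and ($\star\star$); the last section
lists some questions.

\section{Patterns and lifts}\label{sec:patterns}

A \emph{word} is a function $w$ from a Borel set of reals to a finite alphabet
$\Sigma$. It is a \emph{$\B$-word} iff every $w^{-1}(a)$ is in $\B$. We call a
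letter $a$ dense or comeager when $w^{-1}(a)$ is so.

\begin{definition}
A \emph{$k$-leaf} is a triple $(i,a,j)$ with $a\in\Sigma$, $i,j\in\omega$ and
$\max(i,j)=k$. We call $i$ and $j$ its \emph{indices}. Recursively, a
\emph{$k$-pattern} is either a $k$-leaf or an expression $[a;Q]$, where
$a\in\Sigma$ and $Q$ is a finite, possibly empty, set of $(k+1)$-patterns. In
both cases $a$ is the \emph{head}. The \emph{depth} of a pattern is its maximal
number of nested brackets.

A \emph{$k$-frame} is a sequence $\vec C$ of perfect sets
$\R=C_0\supseteq C_1\supseteq\dots\supseteq C_k$. Let $w$ be a word and
$F\subseteq C_k\cap\mathrm{dom}(w)$. We define when a $k$-pattern \emph{occurs
in $F$ over $\vec C$}.
\begin{itemize}
\item[-] $(i,a,j)$ occurs iff some $x\in F$ with $w(x)=a$ is a left limit of
$C_i$ and a right limit of $C_j$.
\item[-] $[a;Q]$ occurs iff there is a compact perfect $P\subseteq F$, called a
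\emph{witness}, such that $a$ is comeager in $P$, and every $q\in Q$ occurs in
$P\cap J$ over $\vec C\cc P$ for every open interval $J$ meeting $P$.
\end{itemize}
A set of patterns is \emph{omitted} iff none of its members occurs.
\end{definition}

There is only one $0$-frame, and we do not mention it. A letter-preserving order
isomorphism between compact sets preserves the occurrence of $0$-patterns. For
fixed $\Sigma$, $k$ and $m$, there are finitely many $k$-patterns of depth at
most $m$.

\begin{fact}\label{basic}
\begin{itemize}
\item[(a)] Suppose that $p$ occurs in $F$ over $\vec C$, that $J\supseteq F$ is
open, and that $\vec C'$ is a frame with $C_i\cap J\subseteq C'_i$ for all $i$.
Then $p$ occurs in $F$ over $\vec C'$. Consequently, every portion of a witness
is a witness.
\item[(b)] Let finitely many $(k+1)$-patterns and a frame $\vec C\cc P$ be
given. Every open interval meeting $P$ contains a bounded open interval $J$
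meeting $P$ which is \emph{stable}: each of the given patterns which occurs in
$P\cap J$ occurs in $P\cap J'$ for all open intervals $J'\subseteq J$
meeting $P$.
\item[(c)] Let $w_n$ be words on compact sets $K_n$. Suppose that $w$ is
\emph{glued} from them, i.e., $w=w_n$ on $K_n\setminus\bigcup_{l<n}K_l$. If
$\bigcup_nK_n$ is nonmeager in a perfect set $P$, then for some $n$ there is a
portion of $P$, contained in $K_n$, on which $w=w_n$.
\item[(d)] If $\B$ is tame and $w$ is a $\B$-word on a perfect set $P$, then
some letter is comeager in a portion of $P$.
\end{itemize}
\end{fact}
\begin{proof}
(a) follows by induction on $p$. For (b), minimize the set of given patterns
occurring in $P\cap J$. For (c), take the least $n$ such that $K_n$ has interior
in $P$, and a portion inside $K_n$ missing the earlier sets. For (d), some
$w^{-1}(a)$ is not covered by countably many closed nowhere dense subsets of
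$P$. It therefore contains a $G_\delta$ set which is dense in a portion of $P$.
\end{proof}

Fix a surjection $\pi:\Gamma\to\Sigma$ between finite alphabets. A \emph{lift}
of a $\B$-word $w$ is a $\B$-word $\hat w$ with $\pi\circ\hat w=w$.

\begin{lemma}\label{lifts}
For every finite set $\F$ of $k$-patterns over $\Gamma$ there is a finite set
$\Obs(\F)$ of $k$-patterns over $\Sigma$ with the following property. Let $\B$
be tame, $\vec C$ a $k$-frame, and $w$ a $\B$-word on a compact set
$F\subseteq C_k$. Then, over $\vec C$,
\[
w\text{ has a lift omitting }\F\quad\Longleftrightarrow\quad
w\text{ omits }\Obs(\F).
\]
\end{lemma}
\begin{proof}
We use induction on the total number of brackets in $\F$, for all $k$ at once.

To each $k$-pattern $p$ we associate a set $p^\uparrow$ of $(k+1)$-patterns. For
$p=(i,b,j)$ let $p^\uparrow=\{(k+1,b,j),(i,b,k+1)\}$. For bracketed $p$, the
only member of $p^\uparrow$ is obtained by adding $1$ to all indices greater
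than $k$. If $P\subseteq C_k$ is perfect, then $p$ occurs in a subset of $P$
over $\vec C$ iff some member of $p^\uparrow$ occurs there over $\vec C\cc P$.

Call $b\in\Gamma$ \emph{free} if it is not the head of a member of $\F$, and
call $a\in\Sigma$ free if some $b\in\pi^{-1}(a)$ is free. For non-free $a$, a
\emph{reduction for $a$} is any set $\F'$ of $(k+1)$-patterns obtained as
follows:
\begin{itemize}
\item[-] choose $b\in\pi^{-1}(a)$ which is not the head of a leaf belonging
to $\F$;
\item[-] replace each member $[b;Q]$ of $\F$ by one member of $Q$;
\item[-] replace each other $p\in\F$ by the members of $p^\uparrow$.
\end{itemize}
Since $b$ is not free, $\F'$ has fewer brackets than $\F$. By Fact
\ref{basic}(a), a word on a subset of $P$ which omits $\F'$ over $\vec C\cc P$
omits $\F$ over $\vec C$. Let $\Obs(\F)$ consist of:
\begin{itemize}
\item[(i)] the $k$-leaves $(i,a,j)$ such that, for every $b\in\pi^{-1}(a)$,
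there is $(i',b,j')\in\F$ with $i'\le i$ and $j'\le j$;
\item[(ii)] the patterns $[a;Q]$, where $a$ is not free and $Q$ is obtained by
choosing one member of $\Obs(\F')$ for each reduction $\F'$ for $a$. (If there
are no reductions, then $Q=\emptyset$.)
\end{itemize}

$\Rightarrow$: Let $\hat w$ be a lift omitting $\F$. Clearly no leaf as in (i)
occurs in $w$. Suppose that $P$ witnesses a pattern $[a;Q]$ as in (ii). By Fact
\ref{basic}(b),(d), there are $b\in\pi^{-1}(a)$ and $J$ such that $b$ is
comeager in $P\cap J$, and $J$ is stable, with respect to $\hat w$, for the
members of all $Q'$ with $[b;Q']\in\F$. Some two-sided limit of $P$ has the
letter $b$, so no leaf belonging to $\F$ has head $b$. For each $[b;Q']\in\F$,
some member of $Q'$ does not occur in $P\cap J$, as otherwise the closure of
$P\cap J$ would be a witness. Thus $\hat w$ omits some reduction $\F'$ for $a$
in $P\cap J$ over $\vec C\cc P$. By induction, $w$ omits $\Obs(\F')$ in every
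portion of $P$ contained in $J$. This is impossible, since $Q$ meets
$\Obs(\F')$.

$\Leftarrow$: Assume that $w$ omits $\Obs(\F)$. Call a compact $K\subseteq F$
\emph{good} if $w\res K$ has a lift omitting $\F$ over $\vec C$. Every singleton
$\{x\}$ is good: if $i,j$ are largest such that $x$ is a left limit of $C_i$ and
a right limit of $C_j$, then $(i,w(x),j)$ is a $k$-leaf which fails (i).

We show that, for non-free $a$, countably many good sets cover $w^{-1}(a)$.
Otherwise some $G_\delta$ set $G\subseteq w^{-1}(a)$ is not so covered. Remove
from $G$ all rational intervals $J$ such that $G\cap J$ is so covered, and let
$P$ be the closure of what remains. Then $P$ is perfect, $a$ is comeager in $P$,
and no portion of $P$ is good. Take $J$ stable for the members of all the sets
$\Obs(\F')$, with $\F'$ a reduction for $a$. The closure of $P\cap J$ witnesses
no pattern as in (ii), so some $\Obs(\F')$ is omitted in $P\cap J$. By
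induction, any portion of $P$ inside $J$ has a lift omitting $\F'$ over
$\vec C\cc P$. Such a portion is good, a contradiction.

So there are good sets $K_n$ covering all points with non-free letters. Glue
their lifts, and give free letters of $\Gamma$ to the remaining points of $F$.
The resulting lift omits the leaves in $\F$. If $P$ witnessed some $[b;Q]\in\F$,
then $\bigcup_nK_n$ would be comeager in $P$, because $b$ is not free. By Fact
\ref{basic}(a),(c), the pattern would occur in the lift chosen for some $K_n$.
Hence all of $\F$ is omitted.
\end{proof}

\begin{definition}
The \emph{$m$-spectrum} of a word is the set of $0$-patterns of depth at most
$m$ which occur in it. A word on an open interval is \emph{$m$-uniform with data
$(c,S)$} iff $c$ is comeager and its restriction to every open subinterval has
$m$-spectrum $S$.
\end{definition}

By Fact \ref{basic}(b),(d), if $\B$ is tame then every $\B$-word on an open
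interval is $m$-uniform on some subinterval.

\begin{lemma}\label{omit}
Let $(c,S)$ be the data of an $m$-uniform word $z$. Suppose that $w$ is glued
from words on compact sets $K_n$ whose $m$-spectra are included in $S$, and that
$w=c$ outside $\bigcup_nK_n$. Then the $m$-spectrum of $w$ is included in $S$.
\end{lemma}
\begin{proof}
We use induction on depth. The case of leaves is clear. Let $P$ witness $[a;Q]$
in $w$. If $\bigcup_nK_n$ is nonmeager in $P$, apply Fact \ref{basic}(a),(c).
Otherwise $a=c$. Each $q\in Q$ occurs in $w$ over $(\R,P)$, hence over
$(\R,\R)$. The latter means that the $0$-pattern obtained from $q$ by
subtracting $1$ from all positive indices occurs in $w$. By induction that
pattern is in $S$. So, in $z$, each $q\in Q$ occurs in every open interval over
$(\R,\R)$. By Fact \ref{basic}(a), every nondegenerate compact subinterval of
$\mathrm{dom}(z)$ witnesses $[c;Q]$.
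\end{proof}

\section{Canonical words}\label{sec:canonical}

Fix letters $c,s\in\Sigma$ and a finite set $S$ of $0$-patterns. We regard the
expression $[c;S]$ as a finite tree, whose \emph{nodes} are the occurrences of
bracketed subexpressions. The root has level $0$. If $v=[a;Q]$ has level $k$,
the bracketed members of $Q$ are its children, and the other members, which are
$k$-leaves, are its \emph{leaves}. We write $u\le v$ if $u$ is $v$ or an
ancestor of $v$, and $v|i$ for the node $u\le v$ of level $i$.

We construct open intervals, called \emph{cells}, each labelled by a node.

\textsf{Step 0.} The cells of generation $0$ are the intervals $(n,n+1)$, for
$n\in\mathbb Z$, labelled by the root. The integers are \emph{separators}.

\textsf{Successor step.} Let $I$ be a cell labelled $v$. Choose distinct
\emph{leaf points} in $I$, one for each leaf of $v$. Choose a discrete set of
further points of $I$, again called separators, which accumulates exactly at the
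two ends of $I$ and, from both sides, at the leaf points. The components of the
rest of $I$ are its \emph{subcells}. We make them at most half as long as $I$.
They form finitely many \emph{rays}, i.e., monotone sequences converging to an
end or to a leaf point, together with as large a finite number of \emph{single}
subcells as we wish. Label them as follows:
\begin{itemize}
\item[-] the rays converging to the ends of $I$ are labelled by the root;
\item[-] at the point of a leaf $(i,a,j)$, the ray on the left is labelled $v|i$
and the ray on the right is labelled $v|j$;
\item[-] the labels of the single subcells are the nodes $u\le v$ and the
children of $v$, each used at least twice.
\end{itemize}

Define a Borel word $M=M(c,S,s)$ on $\R$. Separators get the letter $s$, and a
leaf point gets the head of its leaf. Any other $x$ lies in one cell of each
generation. Let $k$ be the least level attained infinitely often by their
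labels. From some generation on, these labels have level at least $k$ and lie
above one fixed node $v(x)$ of level $k$. Let $M(x)$ be the head of $v(x)$.

Let $I$ be a cell whose label $v$ is not the root. A cell $I'\subseteq I$ is
\emph{admissible for $I$} if all cells $I''$ with $I'\subseteq I''\subseteq I$
have labels $\ge v$. The \emph{piece} $K(I)$ is the set of non-separators
$x\in I$ such that every cell $I'$ with $x\in I'\subseteq I$ is admissible.

\begin{lemma}\label{canonical}
The pieces are compact, perfect and nowhere dense. Outside the pieces, the leaf
points and the separators, $M$ equals $c$. Every member of $S$ occurs in every
open interval, and the bracketed ones have pieces as witnesses.
\end{lemma}
\begin{proof}
Let $I$ have the non-root label $v$. Every separator has a neighbourhood
consisting of separators and of root-labelled cells from the end rays of the two
adjacent cells. If the separator is in the closure of $I$, this neighbourhood
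misses $K(I)$. Non-admissible cells are open, so $K(I)$ is compact. It is
nowhere dense because the separators are dense.

Every open set meeting $K(I)$ contains an admissible cell. At a leaf point this
holds because one of its two rays has the label of the surrounding cell. Every
admissible cell has two admissible subcells labelled $v$. It follows that every
admissible cell meets $K(I)$, that $K(I)$ is perfect, and that the points lying
in infinitely many cells labelled $v$ form a dense $G_\delta$ subset of $K(I)$.
These points have $v(x)=v$. Also, any $x$ for which $v(x)$ is not the root lies
in a piece. This gives the second assertion.

Let $v$ have level $k\ge1$. Let $I_1\supseteq\dots\supseteq I_k$ be cells
labelled $v|1,\dots,v|k$, each admissible for the preceding one. We check, by
downward induction on $v$, that $K(I_k)$ witnesses $v$ over
$(\R,K(I_1),\dots,K(I_{k-1}))$. An open interval meeting $K(I_k)$ contains a
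cell $I'$ labelled $v$ and admissible for $I_k$. The subcells of $I'$ provide
witnesses for the children of $v$, by induction. The leaf points of $I'$ provide
the leaves of $v$, since for $i\ge1$ each subcell labelled $v|i$ meets $K(I_i)$.
Finally, every open interval contains a root-labelled cell, and the last
assertion follows.
\end{proof}

A \emph{condensation} is a continuous nondecreasing map $f$ from an open
interval onto $\R$. Its fibres are points, except for countably many
nondegenerate compact intervals. We next find condensations of other words
onto $M$.

A \emph{translation} $\tau$ into an alphabet $\Delta$ consists of a pair
$(l,r)\in\Delta^2$ and, for every $a\in\Sigma$, either a letter
$\tau(a)\in\Delta$ or a pair $(a^-,a^+)\in\Delta^2$. Accordingly we call $a$
\emph{thin} or \emph{thick}. We require the heads of all nodes to be thin. The
$0$-pattern $[c;S]^\tau$ has the same nodes as $[c;S]$, with each head $a$
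replaced by $\tau(a)$, and has the following leaves:
\begin{itemize}
\item[-] a leaf $(i,a,j)$ of $v$ with $a$ thin gives the leaf
$(i+1,\tau(a),j+1)$ of $v$;
\item[-] a leaf $(i,a,j)$ of $v$ with $a$ thick gives the leaf $(i+1,a^-,0)$ of
$v|i$ and the leaf $(0,a^+,j+1)$ of $v|j$;
\item[-] the root also has the leaves $(1,l,0)$ and $(0,r,1)$.
\end{itemize}

\begin{lemma}\label{realize}
Let $w$ be a word on an open interval $U$, such that $[c;S]^\tau$ occurs in
every open subinterval. Then there is a condensation $f:U\to\R$ whose fibre over
each $y\in\R$ is:
\begin{itemize}
\item[-] a nondegenerate interval with end letters $(l,r)$, if $y$ is a
separator;
\item[-] a nondegenerate interval with end letters $(a^-,a^+)$, if $y$ is not a
separator and $a=M(y)$ is thick;
\item[-] a point with the letter $\tau(M(y))$, otherwise.
\end{itemize}
\end{lemma}
\begin{proof}
To a cell $I$ of generation $g$, labelled by a node $v$ of level $k$, we assign
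successive witnesses $C_1\supseteq\dots\supseteq C_{k+1}$ for the nodes
$v|0,\dots,v|k$ of $[c;S]^\tau$. Whenever a witness is first chosen, we fix a
decreasing sequence of relatively open dense subsets of it, on whose
intersection $w$ equals the head of its node. We also assign an open interval
$I^*$ such that:
\begin{itemize}
\item[(1)] $I^*$ meets $C_{k+1}$ and has length at most $2^{-g}$, and
$\overline{I^*}\cap C_{k+1}$ lies in the $g$th dense open set fixed for
$C_{k+1}$;
\item[(2)] the left end of $I^*$ has the letter $r$ and is a right limit of
$C_1$, and its right end has the letter $l$ and is a left limit of $C_1$.
\end{itemize}
Any open interval $J$ meeting $C_{k+1}$ contains the closure of such an $I^*$.
Indeed, take a two-sided limit of $C_{k+1}$ lying in $J$ and in the $g$th dense
open set, and use the two extra leaves of the root to find ends close to it.

For generation $0$, take disjoint open subintervals of $U$, ordered like
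$\mathbb Z$ and converging to the ends of $U$. In each of them choose a witness
$C_1$ and then an interval $I^*$.

Suppose that $I^*$ is given. For the two end rays of $I$, condition (2) provides
sequences of disjoint open intervals meeting $C_1$ and converging to the ends of
$I^*$. Between them we can place, in the correct order, disjoint open intervals
meeting $C_{k+1}$, one for each single subcell and one for each leaf point with
its two rays. In the interval of a leaf $(i,a,j)$, choose a left limit $x$ of
$C_{i+1}$ and a right limit $x'$ of $C_{j+1}$ as follows. If $a$ is thin, take
$x=x'$ with the letter $\tau(a)$. If $a$ is thick, take $x<x'$ with the letters
$a^-$ and $a^+$, using two disjoint subintervals meeting $C_{k+1}$. Then choose
intervals for the two rays, meeting $C_{i+1}$ and $C_{j+1}$ and converging to
$x$ from the left and to $x'$ from the right, respectively. A subcell labelled
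$u\le v$ inherits the witnesses for the nodes $\le u$. A subcell labelled by a
child of $v$ inherits all of them and receives a new witness inside its
interval. Finally, shrink the interval of each subcell to obtain (1) and (2).
The whole recursion uses only DC.

Let $f$ map each $[x,x']$ to its leaf point, and the closed interval between two
adjacent intervals $I^*$ to the corresponding separator. Any other $y\in\R$ lies
in a decreasing sequence of cells $I$, and the intervals $I^*$ intersect in a
single point $x$. Put $f(x)=y$. This defines a nondecreasing map from $U$ onto
$\R$, which is therefore continuous. In the last case, let $k$ be the level of
$v(y)$. The witness $C_{k+1}$ is eventually constant along the sequence, and
infinitely many of the cells are labelled $v(y)$. By (1), $x$ belongs to
$C_{k+1}$ and to all its dense open sets. So $w(x)=\tau(M(y))$.
\end{proof}

\begin{corollary}\label{copies}
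\begin{itemize}
\item[(a)] Let $\tau:\Sigma\to\Delta$. Suppose that $\tau(c)$ is comeager in a
word $w$ on an open interval, and that the letterwise images $\tau(q)$, for
$q\in S$, occur in every open subinterval. Then for every piece $K$, every open
subinterval contains a compact set on which $w$ is order isomorphic to
$\tau\circ M\res K$.
\item[(b)] Let $(c,S)$ be the data of an $m$-uniform word $z$, and let $s$ be a
letter occurring in $z$. Then $M(c,S,s)$ is $m$-uniform with data $(c,S)$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Make all letters thin and put $l=r=\tau(c)$. Every nondegenerate compact
subinterval witnesses $[c;S]^\tau$. Apply Lemma \ref{realize} and take
$f^{-1}(K)$, recalling that $K$ contains no separators.

(b) By (a), applied to $z$ and the identity, the $m$-spectrum of each piece is
included in $S$. The letters of separators and leaf points occur in $z$. Now
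apply Lemmas \ref{canonical} and \ref{omit}.
\end{proof}

\section{Monadic types in tame algebras}\label{sec:types}

Let $w$ be a $\B$-word on an interval, possibly a single point. For a finite
sequence $\vec n$ of positive integers we define its \emph{$\vec n$-type}:
\[
\begin{split}
\tp^\B_\emptyset(w)&:=\mathrm{ran}(w)\cup\{(w(x),w(y)):x<y\},\\
\tp^\B_{\vec n\cc n}(w)&:=\{\tp^\B_{\vec n}(\hat w):
\hat w\text{ is a lift of $w$ along }\pi:\Sigma\times n\to\Sigma\}.
\end{split}
\]
For fixed $\Sigma$ and $\vec n$, the types lie in a finite set $T$ which does
not depend on $\B$. They are invariant under order isomorphisms of intervals.
The $\vec n$-type of $w$ determines the range of $w$, and also the $\vec n$-type
of the image of $w$ under any map of alphabets.

Represent points by singletons, and take $X\subseteq Y$ and
$\exists x\in X\,\exists y\in Y\,(x<y)$ as atomic formulas. Then the truth of a
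prenex formula with $k$ quantifiers is determined by the $(2,\dots,2)$-type, of
length $k$, of the word coding its parameters.

\textsf{Notation}: in this section $\B$ and $\B'$ are tame algebras, $w$ is a
$\B$-word and $w'$ is a $\B'$-word, and each type is computed in the
corresponding algebra. Given $\vec n$ and a condensation $f$ of
$\mathrm{dom}(w)$, the word $w/f$ on $\R$, over the alphabet
$\Sigma_{\vec n}:=\Sigma\cup(\Sigma\times T\times\Sigma)$, is defined by
\[
(w/f)(y):=
\begin{cases}
w(x)&\text{if }f^{-1}(y)=\{x\},\\
\big(w(x),\tp_{\vec n}(w\res(x,x')),w(x')\big)
&\text{if }f^{-1}(y)=[x,x'],\ x<x'.
\end{cases}
\]
It is a $\B$-word, since $y\mapsto\min f^{-1}(y)$ is Borel.

The next two lemmas are versions of arguments in \cite{Sh75}. We prove them
because we compare two different algebras.

\begin{lemma}\label{composition}
\begin{itemize}
\item[(a)] Suppose that the domains of $w$ and $w'$ are partitioned into
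intervals indexed by the same countable linear order, and that corresponding
parts have the same $\vec n$-type. Then $\tp_{\vec n}(w)=\tp_{\vec n}(w')$.
\item[(b)] For all $\Sigma$ and $\vec n$ there is $\vec n^*$, of the same length
as $\vec n$, such that $\tp_{\vec n^*}(w/f)=\tp_{\vec n^*}(w'/f')$ implies
$\tp_{\vec n}(w)=\tp_{\vec n}(w')$.
\end{itemize}
\end{lemma}
\begin{proof}
Both statements are clear for the empty sequence, and we use induction on the
length. For (a), match a given lift separately on each part.

For (b), consider $\vec n\cc n$. Take $\vec n^*$ for $\Sigma\times n$ and
$\vec n$, and append to it the size of $(\Sigma\times n)_{\vec n}$. Given a lift
$\hat w$ of $w$, form $g=\hat w/f$ using $\vec n$-types. By the hypothesis there
is a $\B'$-word $g'$ such that $(w/f,g)$ and $(w'/f',g')$ have the same
$\vec n^*$-type, and in particular the same range. Hence on a one-point fibre of
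$f'$ the word $g'$ prescribes a lift of the letter of $w'$. On each of the
countably many other fibres it prescribes lifts of the end letters, and the
$\vec n$-type of some lift of the interior. Choosing such lifts gives a lift
$\hat w'$ of $w'$ with $\hat w'/f'=g'$. By induction
$\tp_{\vec n}(\hat w')=\tp_{\vec n}(\hat w)$. The other inclusion is symmetric.
\end{proof}

\begin{lemma}\label{induction}
Let $\G$ be a family of open subintervals of an open interval $U$. Assume:
\begin{itemize}
\item[(i)] if a relatively closed discrete subset divides an open interval
$V\subseteq U$ into members of $\G$, then $V\in\G$;
\item[(ii)] if $f$ is a condensation of an open subinterval of $U$, and the
interiors of its nondegenerate fibres are in $\G$, then there is an open
interval $W$ such that $f^{-1}(W')\in\G$ for all open intervals
$W'\subseteq W$.
\end{itemize}
Then $U\in\G$.
\end{lemma}
\begin{proof}
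Put $x\sim y$ iff every open interval lying between $x$ and $y$ is in $\G$. By
(i), this is an equivalence relation with convex, relatively closed classes, and
$U\in\G$ if there is only one class. Otherwise the classes lying strictly
between two given ones form a dense, complete, separable order without
endpoints. So they are the fibres of a condensation $f$. Take $W$ as in (ii).
If $f(x)<f(y)$ are in $W$, then at most two points divide $(x,y)$ into the
preimage of $(f(x),f(y))$ and intervals contained in single classes. Thus
$(x,y)\in\G$. So all points of $f^{-1}(W)$ are equivalent, a contradiction.
\end{proof}

\begin{lemma}\label{main}
For all $\Sigma$ and $\vec n$ there is $m$, independent of $\B$ and $\B'$, such
that any $m$-uniform words $w,w'$ with the same data have the same
$\vec n$-type.
\end{lemma}
\begin{proof}
We use induction on the length of the sequence, for all alphabets at once. For
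the empty sequence $m=0$ works, since every letter which occurs is dense.

Consider $\vec n\cc n$, and put $\Gamma=\Sigma\times n$. Let $\vec n^*$ be given
by Lemma \ref{composition}(b) for $\Gamma$ and $\vec n$. Let $m_1$ be given by
the induction hypothesis for $\Gamma_{\vec n}$ and $\vec n^*$. Choose $m>m_1$
bounding the depths of the members of $\Obs(\F)$, for all sets $\F$ of
$0$-patterns over $\Gamma$ of depth at most $m_1$.

Let $w,w'$ be $m$-uniform with the same data, on intervals $U,U'$, and let
$\hat w$ be a lift of $w$. Let $\Theta$ be the set of types $t$ such that, for
every open interval $V'\subseteq U'$, the word $w'\res V'$ has a lift of
$\vec n$-type $t$. Put
\[
\G:=\{V\subseteq U: V\text{ is an open interval and }
\tp_{\vec n}(\hat w\res V)\in\Theta\}.
\]
By symmetry it suffices to prove $U\in\G$, and we apply Lemma \ref{induction}.

Every letter of $w$ is dense in $U'$. So a closed discrete subset of $V$ can be
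copied, with its order and its letters, to a closed discrete subset of any $V'$.
Condition (i) now follows from Lemma \ref{composition}(a).

For (ii), take an interval $W$ on which $\hat w/f$ is $m_1$-uniform. After
restricting $f$ to $f^{-1}(W')$ and identifying $W'$ with $\R$, we have a
condensation $f:V\to\R$ such that $z=\hat w/f$ is $m_1$-uniform, say with data
$(c,S)$. The interiors of its nondegenerate fibres are in $\G$. We must show
that $V\in\G$. By the choice of $m_1$ and $\vec n^*$, this follows from the next
claim.

\begin{claim}
For every open interval $V'\subseteq U'$ there are a lift $\hat w'$ of
$w'\res V'$ and a condensation $f'$ of $V'$ such that $\hat w'/f'$ is
$m_1$-uniform with data $(c,S)$.
\end{claim}

\textsf{Case 1}: all fibres of $f$ are points. Then $\hat w\res V$ is
$m_1$-uniform with data $(c,S)$. We build a lift on $V'$ with the same data, and
let $f'$ be any order isomorphism.

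Let $\F$ be the set of $0$-patterns over $\Gamma$ of depth at most $m_1$ which
are not in $S$. By Lemma \ref{lifts}, $w$ omits $\Obs(\F)$ on the compact
subintervals of $V$. By uniformity and the choice of $m$, the word $w'$ omits
$\Obs(\F)$ too. By Lemma \ref{lifts} again, $w'$ has a lift omitting $\F$ on
every compact subset of $V'$. The letter $\pi(c)$ is comeager in $w'$. So choose
compact nowhere dense sets $F_i\subseteq V'$ covering the points of $V'$ where
$w'\ne\pi(c)$, and a lift omitting $\F$ on each of them.

For $q\in S$ the pattern $\pi(q)$ occurs in $w$, and hence in every open
subinterval of $U'$. Every such interval therefore contains a compact nowhere
dense set with a lift which omits $\F$ and in which $q$ occurs. If $q$ is a
leaf, use a point. Otherwise use a copy of a piece of $M(c,S,c)$ witnessing $q$,
given by Corollary \ref{copies}(a); it omits $\F$ by Corollary \ref{copies}(b).

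Enumerate the pairs $(q_i,J_i)$ with $q_i\in S$ and $J_i\subseteq V'$ a rational
open interval. Choose such a set $L_i\subseteq J_i$ for $q_i$, disjoint from
$F_0,\dots,F_i$ and $L_0,\dots,L_{i-1}$. Glue the lifts in the order
$F_0,L_0,F_1,L_1,\dots$, and use the letter $c$ on the rest of $V'$. Each $L_i$
keeps its own lift, so all members of $S$ occur in all open subintervals. The
letter $c$ is comeager, and $\F$ is omitted by Lemma \ref{omit}.

\textsf{Case 2}: some fibre of $f$ is nondegenerate. Let $s$ be its letter in
$z$. Define a translation $\tau$ from $\Gamma_{\vec n}$ into $\Sigma$. A letter
$b\in\Gamma$ is thin, with $\tau(b)=\pi(b)$. A letter $(b,t,b')$ is thick, with
the pair $(\pi(b),\pi(b'))$. Let $(l,r)$ be the pair of $s$. Thick letters occur
only countably often in $z$, so the heads of all nodes of $[c;S]$ are thin.

We check that $[c;S]^\tau$ occurs in $w$. For compact perfect $C\subseteq\R$,
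let $C^\flat$ be the closure of the union of the one-point fibres over points of
$C$. This operation preserves inclusion. Since the points with one-point fibres
are co-countable in $C$, we have:
\begin{itemize}
\item[-] $C^\flat$ is compact and perfect, and every open set meeting $C^\flat$
contains $f^{-1}(J)$ for some open interval $J$ meeting $C$;
\item[-] preimages of dense open subsets of $C$ are dense in $C^\flat$, so if
$b$ is comeager in $C$ for $z$, then $\pi(b)$ is comeager in $C^\flat$ for $w$;
\item[-] if $y$ is a left (right) limit of $C$, then the left (right) end of
$f^{-1}(y)$ is a left (right) limit of $C^\flat$.
\end{itemize}
In $z$, the interval $[0,1]$ witnesses $[c;S]$ with all indices increased by
$1$. Replace this witness, and the witnesses $C$ for the other nodes, by the
sets $C^\flat$. The three properties take care of heads, children and thin
leaves. Consider a leaf $(i,a,j)$ of $v$ with $a$ thick. Every open interval
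meeting a witness $C$ for $v|i$ meets further witnesses down to $v$, and so
contains a left limit of $C$ with the letter $a$. Thus $(i+1,a^-,0)$ occurs
densely in $C^\flat$. The leaf $(0,a^+,j+1)$ is symmetric. The two extra leaves
of the root are provided by the dense letter $s$.

The depth of $[c;S]^\tau$ is at most $m_1+1\le m$. So it occurs in every open
subinterval of $U'$. Let $f':V'\to\R$ be given by Lemma \ref{realize}, with
$M=M(c,S,s)$. On one-point fibres put $\hat w'=M\circ f'$. A nondegenerate fibre
lies over a letter $(b,t,b')$ of $M$. This letter occurs in $z$, so
$t\in\Theta$. Give the ends of the fibre the letters $b$ and $b'$, and give its
interior a lift of type $t$. Then $\hat w'$ is a lift of $w'\res V'$ and
$\hat w'/f'=M$. By Corollary \ref{copies}(b), this proves the claim, and with it
the lemma.
\end{proof}

\begin{theorem}\label{elementary}
If $\B\subseteq\B'$ are algebras and $\B'$ is tame, then $\B\prec\B'$. In
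particular $\Th(\B')=\Th(\Bor)$, and this theory is decidable.
\end{theorem}
\begin{proof}
Note that $\B$ is tame as well. Fix $\vec n$ and a $\B$-word $w$ on $\R$. Let
$\G$ consist of the open intervals $V$ such that
$\tp^\B_{\vec n}(w\res V)=\tp^{\B'}_{\vec n}(w\res V)$. Condition (i) of Lemma
\ref{induction} holds by Lemma \ref{composition}(a). For $f$ as in (ii), the
word $w/f$ is the same in both algebras. Take $m$ from Lemma \ref{main} for
$\Sigma_{\vec n}$ and $\vec n^*$, and an interval $W$ on which $w/f$ is
$m$-uniform. On every open subinterval $W'$ of $W$, this word has the same
$\vec n^*$-type in both algebras. So $f^{-1}(W')\in\G$ by Lemma
\ref{composition}(b). Hence $\R\in\G$, and $\B\prec\B'$ follows. The theory
$\Th(\Bor)$ is decidable by \cite[Theorems 1.1 and 1.2]{Ma24}.
\end{proof}

\section{Solovay's model and the perfect set property}\label{sec:solovay}

Let $\kappa$ be inaccessible in a model $\mathrm V$ of ZFC, and let $G$ be
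$\Coll(\omega,{<}\kappa)$-generic. By \emph{Solovay's model} we mean the class
$\mathrm N$ of sets which are hereditarily $\On^\omega$-definable in
$\mathrm V[G]$. It satisfies $\mathrm{ZF}+\mathrm{DC}$ and contains all reals of
$\mathrm V[G]$ \cite{So70}.

\begin{lemma}\label{covering}
In $\mathrm N$, every set of reals has the covering property.
\end{lemma}

\begin{lemma}\label{psp}
There is a sentence $\rho\in\Th(\Bor)$ with the following property. Let
$\B\supseteq\Bor$ be a Boolean algebra of sets of reals, closed under Borel
preimages. If $\rho\in\Th(\B)$, then every uncountable set in $\B$ has a perfect
subset.
\end{lemma}

The first lemma is known (see \cite{DT98}), and we include its short proof.

\begin{proof}[Proof of Lemma \ref{covering}]
Work in $\mathrm V[G]$. Let $A,\HH\in\mathrm N$, and absorb their defining
parameters into the ground model. Let $\mathcal I$ be the $\sigma$-ideal
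generated by $\HH$, and assume $A\notin\mathcal I$. Remove from $A$ the closed
sets in $\mathcal I$ which are coded in $\mathrm V$. There are only countably
many of them, so the remainder $A'$ is nonempty. It is definable from parameters
in $\mathrm V$.

By Solovay's factor lemma and homogeneity, there are $\alpha<\kappa$, a
$\Coll(\omega,\alpha)$-name $\dot x$ and a condition $p$ such that
$\dot x^g\in A'$ for \emph{every} $\mathrm V$-generic $g\ni p$ in
$\mathrm V[G]$. These generics form a Polish space $Z$, and $e(g)=\dot x^g$ is
continuous. Suppose $e[Z]\in\mathcal I$. By the Baire category theorem, there is
$q\le p$ such that $e$ maps all generics containing $q$ into a single member of
$\HH$. The closure of their image is then in $\mathcal I$. It is coded in
$\mathrm V$, because a rational open interval $J$ meets it iff some $q'\le q$
forces $\dot x\in J$. But it meets $A'$, a contradiction. So $e[Z]$ is an
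analytic subset of $A$ outside $\mathcal I$. By Solecki's theorem \cite{So94},
it has a $G_\delta$ subset outside $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{psp}]
Let $\rho$ be the following sentence.
\begin{quote}
Let $A,B,D$ be pairwise disjoint. Assume that $D$ has no perfect subset, and
that there is no perfect subset of $A\cup B$ in which both $A$ and $B$ are
dense. Then there is $E\subseteq D$ such that $D\setminus E$ is dense in no
perfect subset of $A\cup D$, and $E$ is dense in no perfect subset of $B\cup D$.
\end{quote}

\textsf{The Borel sets satisfy $\rho$.} We use the theorem of Kechris, Louveau
and Woodin \cite[Theorem 21.22]{Ke95}: if $A$ is analytic and disjoint from $B$,
then either some $F_\sigma$ set includes $A$ and misses $B$, or there is a
Cantor set $P\subseteq A\cup B$ in which $B$ is countable and dense. So, for
Borel $A,B,D$ as in $\rho$, there are closed sets $F_n$ which miss $B$ and cover
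$A$, and closed sets $F'_n$ which miss $A$ and cover $B$. Moreover $D$ is
countable. Let
\[
E:=D\cap\bigcup_n\Big(F_n\setminus\bigcup_{i<n}F'_i\Big).
\]
If $P\subseteq A\cup D$ is perfect, then each $F'_i\cap P$ is countable and
closed, hence nowhere dense in $P$. So some portion of $P$ lies in some $F_n$
and misses $F'_i$ for $i<n$. This portion misses $D\setminus E$. Similarly, a
perfect $P\subseteq B\cup D$ has a portion which lies in some $F'_n$ and misses
$F_i$ for $i\le n$. This portion misses $E$.

\textsf{The sentence $\rho$ gives the perfect set property.} Let $X\in\B$ have
no perfect subset. Through a Borel isomorphism we regard $X$ as a subset of
$2^\omega$. Fix a countable dense $Q\subseteq2^\omega$, and put
\[
A_0:=X\times(2^\omega\setminus Q),\qquad B_0:=(2^\omega\setminus X)\times Q.
\]
Identify $5^\omega$ with a Cantor set in $\R$, and identify its four nonzero
digits with the pairs of bits. Let $D\subseteq5^\omega$ consist of the
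eventually zero sequences. Deleting zeros defines a continuous map
\[
h=(h_1,h_2):5^\omega\setminus D\to2^\omega\times2^\omega.
\]
The sets $A=h^{-1}(A_0)$ and $B=h^{-1}(B_0)$ are in $\B$.

Let $P\subseteq A\cup B$ be perfect. Suppose that all fibres of $h_1$ and $h_2$
are nowhere dense in $P$. Then $P\setminus h_2^{-1}(Q)$ is a dense $G_\delta$
subset of $P$, and its image under $h_1$ is an uncountable analytic subset of
$X$. This is impossible. So $h_1$ or $h_2$ is constant on a portion of $P$, and
this portion lies inside $A$ or inside $B$. Thus $A,B,D$ satisfy the assumptions
of $\rho$. Let $E$ be as in its conclusion.

For $t\in2^\omega\times2^\omega$, let $K_t$ be the set of elements of $5^\omega$
whose nonzero digits form a finite or infinite initial segment of $t$. Then
$K_t$ is perfect, $D$ is dense in $K_t$, and $K_t\setminus D=h^{-1}(t)$. For
$u\in5^{<\omega}$ put
\[
H_u:=\{t:\ [u]\cap K_t\neq\emptyset\ \text{ and }\
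[u]\cap K_t\cap D\subseteq E\}.
\]
The conditions $[u]\cap K_t\ne\emptyset$ and $d\in K_t$, for $d\in D$, are
clopen in $t$. So $H_u$ is closed. If $t\in A_0$, then $D\setminus E$ is not
dense in $K_t$, so $t$ belongs to some $H_u$. If $t\in B_0$, then $E$ is not
dense in any nonempty $[u]\cap K_t$, so $t$ belongs to no $H_u$.

For nonempty basic open $O\subseteq2^\omega$, the set
$\{x:\{x\}\times O\subseteq H_u\}$ is closed. It is included in $X$, since $O$
meets $Q$ and $H_u$ misses $B_0$. Hence it is countable. Every $x\in X$ belongs
to one of these sets, by the Baire category theorem, since the sets $H_u$ cover
$\{x\}\times(2^\omega\setminus Q)$. So $X$ is countable.
\end{proof}

\begin{corollary}\label{solovay}
In Solovay's model, $\Bor\prec\Pow(\R)$, and the monadic theory of $(\R,<)$ is
decidable. In the ZFC-model $\mathrm V[G]$ the same holds when the quantifiers
range over the $\On^\omega$-definable sets, over the projective sets, or over
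the $\sigma$-algebra $\sigma(\mathbf\Sigma^1_1)$ generated by the analytic sets.
\end{corollary}
\begin{proof}
By Lemma \ref{covering}, every algebra in $\mathrm N$ is tame, and Theorem
\ref{elementary} applies. The projective sets are the union of the elementary
chain of the algebras $\mathbf\Delta^1_n$. The three classes in the second
assertion are $\Pow(\R)$, the projective sets and $\sigma(\mathbf\Sigma^1_1)$,
as computed in $\mathrm N$.
\end{proof}

\begin{corollary}
The following theories are equiconsistent:
\begin{enumerate}
\item $\mathrm{ZFC}+{}$``there is an inaccessible cardinal'';
\item $\mathrm{ZF}+\mathrm{DC}+{}$``$\Th(\Pow(\R))=\Th(\Bor)$'';
\item $\mathrm{ZFC}+{}$``the projective and the Borel monadic theories of
$(\R,<)$ coincide'';
\item $\mathrm{ZFC}+{}$``$\Th(\sigma(\mathbf\Sigma^1_1))=\Th(\Bor)$''.
\end{enumerate}
\end{corollary}
\begin{proof}
Corollary \ref{solovay} gives the consistency of 2--4 from that of 1. By Lemma
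\ref{psp}, each of 2--4 implies the perfect set property for coanalytic sets.
This implies $\omega_1^{L[a]}<\omega_1$ for every real $a$. Since $\omega_1$ is
regular, it is then inaccessible in $L$ (see \cite[\S\S11, 14]{Ka03}).
\end{proof}

\begin{remark}
Shelah's model \cite{Sh84} of $\mathrm{ZF}+\mathrm{DC}$ in which all sets have
the Baire property, when built over $L$, satisfies $\omega_1=\omega_1^L$. So
$\rho$ fails there. It also fails for $\sigma(\mathbf\Sigma^1_1)$ in $L$. Thus
the Baire property cannot replace the covering property in Theorem
\ref{elementary}, and the elementarity conjectured in
\cite[Section 1.4]{Ma24} fails in these two cases.
\end{remark}

\section{Open questions}

Lemma \ref{psp} separates two theories, but it does not show that either is
undecidable.
\begin{itemize}
\item[Q.1] In $\mathrm{ZF}+\mathrm{DC}$, does the decidability of
$\Th(\Pow(\R))$ imply that $\omega_1$ is inaccessible in $L$?
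\item[Q.2] Is $\Th(\Pow(\R))$ decidable in Shelah's model?
\end{itemize}
The equality $\Th(\B)=\Th(\Bor)$ follows from the covering property and implies
the perfect set property. It remains to locate it exactly.
\begin{itemize}
\item[Q.3] Does $\forall a\,(\omega_1^{L[a]}<\omega_1)$ imply
$\Bor\prec\sigma(\mathbf\Sigma^1_1)$?
\item[Q.4] Is there a single monadic sentence whose truth in $\Pow(\R)$ implies
$\Th(\Pow(\R))=\Th(\Bor)$?
\end{itemize}

\end{document}
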